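\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gr}{\mathop{\mathsf{gr}}\nolimits}
\newcommand{\qgr}{\mathop{\mathsf{qgr}}\nolimits}
\newcommand{\coker}{\mathop{\mathrm{coker}}\nolimits}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\halg}{\mathsf{h}_{alg}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sS}{\mathsf{S}}

\begin{document}

\title{A short proof of the entropy formula for monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finitely presented monomial algebra. Lu and Piontkovski proved that the categorical entropy of the Serre twist on $\Db(\qgr A)$ is the logarithm of the growth exponent of $A$. We give a short self-contained proof. Cutting paths at a fixed position gives a natural decomposition of the tails of free modules. This one decomposition shows that $A$ is graded coherent, provides a generator of the derived category, and bounds the entropy from above. The bound from below is a count of dimensions, and it holds for coherent algebras which need not be monomial.
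\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, a finite quiver $\Gamma$ and a finite set $F$ of paths in $\Gamma$. These data define the monomial algebra
\begin{equation}\label{eq:A}
A=k\Gamma/(F),
\end{equation}
graded by the length of paths. Its growth is measured by the algebraic entropy~\cite{NSS}
\[
\halg(A)=\limsup_{n\to\infty}\,(\dim A_n)^{1/n}.
\]

A second invariant comes from noncommutative projective geometry~\cite{AZ,Pol}. Let $\qgr A$ be the category of finitely presented graded right $A$-modules modulo the finite-dimensional ones, and let $\cO$ be the image of $A$ in it. The shift of the grading induces the Serre twist $\sS$ on the bounded derived category $\Db(\qgr A)$. Following Dimitrov, Haiden, Katzarkov and Kontsevich~\cite{DHKK}, one attaches to $\sS$ its categorical entropy $\mathsf h_t$. This is the exponential growth rate of the complexity $\delta_t(\cO,\sS^m\cO)$, where $t$ is a real parameter; the definitions are in Section~\ref{sec:def}.

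The purpose of this note is to give a direct proof of the following theorem of Lu and Piontkovski~\cite[Theorem~1.1]{LP}.

\begin{theorem}[Propositions~\ref{prop:coherent}, \ref{prop:generator} and Theorem~\ref{th:main}]\label{th:intro}
Every algebra $A$ of the form~\eqref{eq:A} is right graded coherent, the object $\cO$ generates $\Db(\qgr A)$, and for all real $t$
\[
\mathsf h_t(\Db(\qgr A),\sS)=\log\halg(A).
\]
\end{theorem}

The formula will be read off from the estimate
\[
\halg(A)^m\ \le\ \delta_t(\cO,\sS^m\cO)\ \le\ \dim A_m\qquad(m\ge1).
\]
As in~\cite{LP}, it follows that the entropy is the logarithm of the spectral radius of the Ufnarovski graph $Q_A$ (Corollary~\ref{cor:graph}).

The only earlier proof known to us is that of~\cite{LP}. It first establishes coherence by means of Gr\"obner bases, extending~\cite{P96}. It then uses locally coherent Grothendieck categories and the equivalence of Holdaway and Smith~\cite{HS} to replace $A$ by the path algebra $kQ_A$. Finally, it applies Smith's results on path algebras~\cite{Smith} to remove sinks and to compute the complexity as a rank in a semisimple category. We use none of these results. In particular, we neither need nor reprove the equivalence $\qgr A\simeq\qgr kQ_A$ or the ungraded coherence of $A$, both of which are also obtained in~\cite{LP}.

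Their place is taken by one lemma, proved in Section~\ref{sec:tails} by comparing bases. Suppose that the paths in $F$ have length at most $l+1$, and let $L_l$ be the set of paths of length $l$ which are nonzero in $A$.

\begin{lemma}[Lemma~\ref{lem:cut}]
If $P$ is a finitely generated free module with a basis in degrees at most $d$, then multiplication gives an isomorphism
\[
\bigoplus_{v\in L_l}P_dv\otimes_k vA\ \cong\ P(d)_{\ge l},
\]
natural in $P$.
\end{lemma}

So in high degrees a map of free modules is just a finite family of linear maps. Its kernel gives coherence, its cokernel shows that $\cO$ is a generator, and the case $P=A$ gives the upper estimate. The lower estimate is proved in Section~\ref{sec:entropy} with Hilbert functions. It makes no use of the relations of $A$, and so it also yields the following.

\begin{proposition}[Corollary~\ref{cor:general}]
Let $R$ be a finitely generated right graded coherent algebra with finite-dimensional components. If $\Db(\qgr R)$ has a generator, then $\mathsf h_t(\Db(\qgr R),\sS)\ge\log\halg(R)$.
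\end{proposition}

The opposite inequality is conjectured by Piontkovski~\cite{P26}, who notes that no example of a strict inequality is known. The proposition shows that his inequality can never be strict. Section~\ref{sec:example} contains an example.

Several of the ideas have earlier sources. The gluing property~\eqref{eq:glue} of paths underlies Ufnarovski's graph~\cite{Uf} and is the usual characterization of shifts of finite type~\cite[Theorem~2.1.8]{LM}. The closest model for Section~\ref{sec:tails} is Smith's treatment of path algebras~\cite[Section~3]{Smith}, where tails of finitely presented modules are decomposed and every object is shown to be a summand of a power of $\cO$. We carry out such an argument over $A$ itself, with the right ideals $vA$ in place of projective modules. Truncations of modules over quadratic monomial algebras are studied by Bouhada~\cite{Bou}. Two steps of the lower estimate, namely taking cohomology of a tower and iterating an inequality $b_{n+m}\le sb_n$, come from~\cite[Section~6]{LP}; we observe that they need no semisimplicity. Bounding complexity from below by a subadditive quantity is a familiar method, see~\cite{DHKK,Ikeda}.

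\section{Algebraic entropy and categorical entropy}\label{sec:def}

Logarithms are natural, and $\log0=-\infty$. In this section $R=\bigoplus_{n\ge0}R_n$ is a finitely generated graded $k$-algebra with finite-dimensional components.

\subsection{Graded modules and their growth}

All modules are graded right modules, and homomorphisms preserve degrees. The twist $M(m)$ is given by $M(m)_n=M_{m+n}$, and the submodules $M_{\ge r}=\bigoplus_{n\ge r}M_n$ are the \emph{tails} of $M$. By a \emph{free} module we mean a finite direct sum of modules $R(-i)$. For a finitely generated module $M$ we put
\[
\halg(M)=\limsup_{n\to\infty}\,(\dim M_n)^{1/n}.
\]

\subsection{The category $\qgr$}

The algebra $R$ is \emph{right graded coherent} if every homomorphism of free modules has a finitely generated kernel. In this case the finitely presented modules form an abelian category $\gr R$, and $\qgr R$ is its Serre quotient by the finite-dimensional modules~\cite{Gab,Pol}. The quotient functor $\pi$ is exact, and $\pi M=0$ if and only if $\dim M<\infty$. Thus $\pi M\cong\pi(M_{\ge r})$. Every morphism $\pi M\to\pi N$ is represented by a homomorphism $M_{\ge r}\to N_{\ge r}$ for some $r$. We write $\cO=\pi R$, and $\sS^mX=X(m)$ for the twists of an object $X$.

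For $X=\pi M$ put $\dim X_n=\dim M_n$. An exact sequence $X\to Y\to Z$ in $\qgr R$ is represented by a complex of tails with finite-dimensional homology, and this complex is exact in large degrees. Hence
\begin{equation}\label{eq:subadd}
\dim Y_n\le\dim X_n+\dim Z_n\qquad\text{for } n\gg0.
\end{equation}
In particular, if $Y$ is isomorphic to a subobject of $Z$, then $\dim Y_n\le\dim Z_n$ for $n\gg0$.

\subsection{Categorical entropy}

An object $G$ of a triangulated category $\mathsf C$ is a \emph{generator} if no proper thick subcategory of $\mathsf C$ contains it.

\begin{definition}[{\cite[Section~2]{DHKK}}]
Let $G$ and $E$ be objects of $\mathsf C$. A \emph{$G$-tower} for $E$ is a sequence of distinguished triangles
\begin{equation}\label{eq:tower}
E_{i-1}\to E_i\to G[n_i]\to E_{i-1}[1]\qquad(i=1,\dots,p),
\end{equation}
where $p\ge0$, $E_0=0$, and $E$ is a direct summand of $E_p$. The \emph{complexity} $\delta_t(G,E)$ is the infimum of the sums $\sum_{i=1}^pe^{n_it}$ over all such towers. If $G$ is a generator, the \emph{entropy} of an exact endofunctor $\Phi$ is
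\[
\mathsf h_t(\mathsf C,\Phi)=\lim_{m\to\infty}\frac1m\log\delta_t(G,\Phi^mG).
\]
\end{definition}

By~\cite[Section~2]{DHKK}, this limit exists in $[-\infty,\infty)$ and is the same for all generators $G$.

\section{Tails of modules over a monomial algebra}\label{sec:tails}

Let $A$ be as in~\eqref{eq:A}, with paths composed from left to right. A path is \emph{legal} if none of its subpaths lies in $F$. The set $L_n$ of legal paths of length $n$ is a basis of $A_n$. Choose $l\ge0$ such that every path in $F$ has length at most $l+1$. Then for each $v\in L_l$,
\begin{equation}\label{eq:glue}
\text{if $uv$ and $vw$ are legal paths, then so is $uvw$.}
\end{equation}
Indeed, a subpath of $uvw$ which lies neither in $uv$ nor in $vw$ contains $v$ and an arrow on each side of it, so it is too long to belong to $F$.

For a module $P$ and a path $v\in L_l$, consider the vector space $P_dv=\{xv: x\in P_d\}$. We give $P_dv\otimes_kvA$ the grading and the module structure of the factor $vA$. So it is a direct sum of $\dim P_dv$ copies of the right ideal $vA$.

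\begin{lemma}\label{lem:cut}
Let $P$ be a free module with a basis in degrees at most $d$. Then
\[
\bigoplus_{v\in L_l}P_dv\otimes_kvA\longrightarrow P(d)_{\ge l},\qquad xv\otimes va\longmapsto xva,
\]
is an isomorphism of graded modules. It is natural with respect to homomorphisms between such free modules.
\end{lemma}

\begin{proof}
The product $xva=(xv)a=x(va)$ depends only on $xv$ and $va$, so the map is a well-defined homomorphism. It is natural because $f(xva)=f(x)va$ for every homomorphism $f$.

To prove bijectivity, we pass to a summand of $P$ and twist, so we may assume that $P=A$ and $d\ge0$. The legal paths $uv$ with $u$ of length $d$ form a basis of $A_dv$, and the legal paths $vw$ form a basis of $vA$. Our map sends $uv\otimes vw$ to the path $uvw$, which is legal by~\eqref{eq:glue}. Every legal path of length at least $d+l$ arises in this way exactly once: cut it after $d$ arrows and after $d+l$ arrows. So a basis is mapped bijectively onto a basis.
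\end{proof}

Now let $f\colon P'\to P$ be a homomorphism of free modules, both with bases in degrees at most $d$. It restricts to linear maps $f_v\colon P'_dv\to P_dv$ of finite-dimensional spaces. Lemma~\ref{lem:cut} identifies the tail of $f$ with $\bigoplus_vf_v\otimes\mathrm{id}_{vA}$. Therefore
\begin{align}
(\ker f)(d)_{\ge l}&\cong\bigoplus_{v\in L_l}\ker f_v\otimes_kvA,\label{eq:ker}\\
(\coker f)(d)_{\ge l}&\cong\bigoplus_{v\in L_l}\coker f_v\otimes_kvA.\label{eq:coker}
\end{align}

\begin{proposition}\label{prop:coherent}
The algebra $A$ is right graded coherent.
\end{proposition}

\begin{proof}
By~\eqref{eq:ker}, the tail $(\ker f)_{\ge d+l}$ is finitely generated. It has finite codimension in $\ker f$, so $\ker f$ is finitely generated as well.
\end{proof}

Thus $\qgr A$ is defined, and the right ideals $vA$ are finitely presented. Put $\cP_v=\pi(vA)$. For $P=A$, Lemma~\ref{lem:cut} gives
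\begin{equation}\label{eq:twist}
\cO(d)\cong\bigoplus_{v\in L_l}\cP_v^{\oplus\dim A_dv}\qquad(d\ge0).
\end{equation}

\begin{proposition}\label{prop:generator}
Each object of $\qgr A$ is a direct summand of $\cO^{\oplus s}$ for some $s$. Consequently, $\cO$ is a generator of $\Db(\qgr A)$.
\end{proposition}

\begin{proof}
Write the object as $X=\pi(\coker f)$, with $f\colon P'\to P$ as above and $P=\bigoplus_jA(-i_j)$. Since $A_{n+1}v=A_1A_nv$, for each of the finitely many $v\in L_l$ either $A_nv\ne0$ for all $n\ge0$, or $A_nv=0$ for all $n\gg0$. Hence we may take $d$ so large that, for every $v\in L_l$,
\[
A_dv=0\quad\Longrightarrow\quad P_dv=\bigoplus_jA_{d-i_j}v=0\quad\Longrightarrow\quad\coker f_v=0.
\]
So there is an $s$ with $\dim\coker f_v\le s\dim A_dv$ for all $v$. Comparing~\eqref{eq:coker} with~\eqref{eq:twist}, we see that $X(d)$ is a direct summand of $\cO(d)^{\oplus s}$. Twisting by $-d$ proves the first claim. The second follows because a bounded complex is built from shifts of its terms by finitely many cones.
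\end{proof}

\section{Comparison of the algebraic and categorical entropies}\label{sec:entropy}

We begin with the lower estimate. It holds over any right graded coherent algebra $R$ as in Section~\ref{sec:def}.

\begin{lemma}\label{lem:lower}
Let $M\in\gr R$ and $G=\pi M$. Then in $\Db(\qgr R)$ we have $\delta_t(G,G(m))\ge\halg(M)^m$ for all $m\ge1$ and all real $t$.
\end{lemma}

\begin{proof}
Put $b_n=\dim M_n$. Take a $G$-tower~\eqref{eq:tower} for $G(m)$, and let $s$ be the number of indices $i$ with $n_i=0$. In the exact sequence
\[
H^0(E_{i-1})\to H^0(E_i)\to H^0(G[n_i])
\]
the last term is $G$ if $n_i=0$, and zero otherwise. Applying~\eqref{eq:subadd} for $i=1,\dots,p$, we get $\dim H^0(E_p)_n\le sb_n$ for $n\gg0$. As $G(m)$ is a direct summand of $H^0(E_p)$, there is an $r$ such that
\begin{equation}\label{eq:ratio}
b_{n+m}\le sb_n\qquad\text{for all }n\ge r.
\end{equation}
Then $b_{n+jm}\le s^jb_n$ for $r\le n<r+m$ and all $j\ge1$, whence $\halg(M)\le s^{1/m}$. Thus $\halg(M)^m\le s\le\sum_ie^{n_it}$ for every tower.
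\end{proof}

\begin{theorem}\label{th:main}
Let $A$ be an algebra of the form~\eqref{eq:A}. For all $m\ge1$ and all real $t$,
\begin{equation}\label{eq:main}
\halg(A)^m\le\delta_t(\cO,\cO(m))\le\dim A_m.
\end{equation}
Consequently, $\mathsf h_t(\Db(\qgr A),\sS)=\log\halg(A)$.
\end{theorem}

\begin{proof}
The left inequality is Lemma~\ref{lem:lower} for $M=A$. For the right one, put $a=\dim A_m$. We have $\dim A_0v=1$ and $\dim A_mv\le a$ for each $v\in L_l$. So, by~\eqref{eq:twist}, the object $\cO(m)$ is a direct summand of $\cO^{\oplus a}$. The split triangles with $E_i=\cO^{\oplus i}$, $i\le a$, form an $\cO$-tower for $\cO(m)$ with all $n_i=0$, and its sum is $a$.

By Proposition~\ref{prop:generator}, the entropy may be computed with the generator $\cO$. From~\eqref{eq:main} we get
\[
\log\halg(A)\le\frac1m\log\delta_t(\cO,\sS^m\cO)\le\frac1m\log\dim A_m.
\]
The upper limit of the right-hand side is $\log\halg(A)$, so the middle term converges to this value.
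\end{proof}

This completes the proof of Theorem~\ref{th:intro}. It covers the case $\dim A<\infty$, in which both sides of the formula equal $-\infty$.

We record two consequences. The \emph{Ufnarovski graph} $Q_A$ has the vertex set $L_l$, and each element of $L_{l+1}$ gives an arrow from its initial to its final subpath of length $l$. Let $\rho(Q_A)$ be the spectral radius of its adjacency matrix.

\begin{corollary}\label{cor:graph}
We have $\mathsf h_t(\Db(\qgr A),\sS)=\mathsf h_t(\Db(\qgr kQ_A),\sS)=\log\rho(Q_A)$.
\end{corollary}

\begin{proof}
By~\eqref{eq:glue}, the paths of length $n$ in $Q_A$ are in bijection with $L_{n+l}$. Their number is the sum of the entries of the $n$-th power of the adjacency matrix. So $\halg(A)=\halg(kQ_A)=\rho(Q_A)$ by Gelfand's formula for the spectral radius. Now apply Theorem~\ref{th:main} to $A$ and to $kQ_A$.
\end{proof}

\begin{corollary}\label{cor:general}
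Let $R$ be a right graded coherent algebra as in Section~\ref{sec:def}. If $\Db(\qgr R)$ has a generator, then $\mathsf h_t(\Db(\qgr R),\sS)\ge\log\halg(R)$ for all real $t$.
\end{corollary}

\begin{proof}
Represent a generator by a bounded complex with nonzero terms $\pi N^j$, and put $M=R\oplus\bigoplus_jN^j$. Then $\pi M$ is also a generator, and $\halg(M)\ge\halg(R)$. Apply Lemma~\ref{lem:lower}.
\end{proof}

\begin{remark}
Suppose that $R$ is moreover connected and of finite global dimension. Then a generator exists and $\mathsf h_t(\Db(\qgr R),\sS)\le\log\halg(R)$ by~\cite[Theorem~1.6]{P26}. With Corollary~\ref{cor:general}, this gives the entropy formula for such algebras too.
\end{remark}

\section{An example}\label{sec:example}

Consider the algebra $A=k\langle x,y,z\rangle/(xz,yz)$ from~\cite[Section~7]{LP}, with $l=1$. A legal word is a power of $z$ followed by a word in $x$ and $y$. So $a_n=\dim A_n=2^{n+1}-1$ and $\halg(A)=2$. Any legal word may be followed by $x$ or $y$, but only a power of $z$ may be followed by $z$. Hence~\eqref{eq:twist} reads
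\[
\cO(d)\cong\cP_x^{\oplus a_d}\oplus\cP_y^{\oplus a_d}\oplus\cP_z,
\]
and Theorem~\ref{th:main} gives $2^m\le\delta_t(\cO,\cO(m))\le2^{m+1}-1$. The entropy is therefore $\log2$.

Here the same arguments give the complexity exactly. Let $m\ge1$. Since $a_{n+m}>2^ma_n$ for all $n\ge0$, inequality~\eqref{eq:ratio} forces $s\ge2^m+1$ in every tower. Since $a_{2m}\le(2^m+1)a_m$, the object $\cO(2m)$ is a direct summand of $\cO(m)^{\oplus(2^m+1)}$. Twisting by $-m$, we conclude that
\[
\delta_t(\cO,\sS^m\cO)=2^m+1.
\]

\end{document}
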